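# A short proof of linear stability for Serrin's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilsbach and Onodera proved existence, local uniqueness and linear stability for Serrin's problem with a perturbed Neumann condition. They used a new implicit function theorem designed for a loss of derivatives. We give a short proof of a stronger statement. One substitution encodes both the domain and its torsion function in a single function on the unit ball. This function solves an explicit boundary value problem to which the ordinary inverse function theorem applies.

## 1. The result

Fix $n\ge2$ and $0<\alpha<1$. Let $B\subset\mathbb R^n$ be the open unit ball and $S=\partial B$. For $\rho:S\to(-1,\infty)$ put
$$\Omega_\rho=\{r\zeta:\ \zeta\in S,\ 0\le r<1+\rho(\zeta)\}.$$
Given $g:S\to\mathbb R$, consider the overdetermined problem
$$
-\Delta u=1\ \text{ in }\Omega_\rho,\qquad
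u=0\ \text{ and }\ -\partial_\nu u(y)=\frac1n+g\Big(\frac y{|y|}\Big)\ \text{ on }\partial\Omega_\rho, \tag{1}
$$
for $u\in C^2(\Omega_\rho)\cap C^1(\overline{\Omega_\rho})$. By the maximum principle, the first two conditions have at most one solution, the *torsion function* of $\Omega_\rho$.

The little Hölder space $h^{j+\alpha}$ is the closure in $C^{j+\alpha}$ of the restrictions of smooth functions on $\mathbb R^n$. Throughout, $E^j$ denotes either $C^{j+\alpha}$ for all $j$, or $h^{j+\alpha}$ for all $j$. Its norm is $\|\cdot\|_{j+\alpha}$. Let $K=\operatorname{span}\{x_1,\dots,x_n\}\subset L^2(S)$, and let $\Pi$ be the orthogonal projection onto $K$.

**Theorem.** *Let $k\ge2$ be an integer. There are $\varepsilon,\delta,C>0$, depending only on $n,k,\alpha$, such that the following holds for*
$$V=\{g_1\in E^{k-1}(S):\ \Pi g_1=0,\ \|g_1\|_{k-1+\alpha}<\varepsilon\},\qquad
U=\{\rho\in E^k(S):\ \|\rho\|_{k+\alpha}<\delta\}\times K .$$

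**(a)** *For each $g_1\in V$ there is exactly one pair $(\rho,g_2)\in U$ such that $\int_{\Omega_\rho}y\,dy=0$ and (1) is solvable with $g=g_1+g_2$. The solution $u$ belongs to $E^k(\overline{\Omega_\rho})$.*

**(b)** *The map $g_1\mapsto(\rho,g_2)$ is real analytic from $V$ to $E^k(S)\times K$.*

**(c)** *For all $g_1\in V$,*
$$C^{-1}\|g_1\|_{k-1+\alpha}\le\|\rho\|_{k+\alpha}\le C\|g_1\|_{k-1+\alpha},\qquad
\|g_2\|_{k-1+\alpha}\le C\|g_1\|_{k-1+\alpha}^2 .$$

### Previous results

Serrin [13] proved that constant Neumann data force the domain to be a ball. Quantitative versions, which measure the deviation from a ball in weaker norms, include those of Feldman [7] and Magnanini and Poggesi [11].

The best previous result for (1) that I know is the main theorem of Gilsbach and Onodera [9, Theorem 1.1]. For $E^j=h^{j+\alpha}$ and $k=3$, it asserts:

- existence and uniqueness as in (a), in some neighbourhood $U_3$ of zero in $h^{3+\alpha}(S)\times K$;
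- $C^1$ dependence on $g_1$, with values in a neighbourhood $U_2$ of zero in $h^{2+\alpha}(S)\times K$;
- the estimate $\|\rho\|_{2+\alpha}+\|g_2\|_{2+\alpha}\le C\|g_1\|_{2+\alpha}$.

All of this follows from the theorem above, with $U_3=U$ and $U_2$ any neighbourhood containing $U$. The proof in [9] computes shape derivatives at all nearby domains, analyses the Dirichlet-to-Neumann operator by spherical harmonics, and develops an implicit function theorem for two triples of Banach spaces.

Related overdetermined problems have been solved with the classical implicit function theorem, by the scheme of Pacard and Sicbaldi [12]. See Fall and Minlend [5] and Domínguez-Vázquez, Enciso and Peralta-Salas [3, 4]. In that scheme one pulls back the metric, solves the Dirichlet problem as a function of the boundary, differentiates the solution and the normal, and studies the resulting nonlocal operator. For perturbed cylinders, Fall, Minlend and Weth [6, §2] show in this way that the Neumann data of the torsion function depend smoothly on the boundary, from $C^{2+\alpha}$ to $C^{1+\alpha}$. The scheme could also be adapted to (1), so it is the other natural point of comparison.

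### What is new

The main contribution is the proof. We look for the domain and the solution together, in the form
$$y=R(x)\,x,\qquad u(y)=R(x)^2\,\frac{1-|x|^2}{2n}\qquad(x\in\overline B). \tag{2}$$
For constant $R$, this is the torsion function of the ball of radius $R$. We let the radius vary from point to point.

The Dirichlet condition then holds identically. What remains is one explicit local equation and one boundary condition for the single unknown $R$, and their linearizations can be read off. The proof uses no shape derivative, curvature, variation of the normal, Dirichlet-to-Neumann operator, or elliptic estimate on a perturbed domain. Existence takes one application of the inverse function theorem, and uniqueness takes one more.

The statement also improves on [9]. It estimates $\rho$ in the optimal norm, which is one derivative stronger. It gives analytic dependence in that norm and a quadratic bound on $g_2$. It holds for every $k\ge2$, and in ordinary as well as little Hölder spaces.

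The substitution (2) is in the spirit of the partial hodograph transform of Kinderlehrer and Nirenberg [10]. It is built from the harmonic function $|y|^2+2nu$, which is classical in torsion theory and central to [11]. I have not seen (2) used before. The barycentre condition and the correction $g_2$ are from [9].

### Standard tools

Besides elementary properties of harmonic functions and Hölder spaces, we use three textbook facts.

**Inverse function theorem** [2, Chapter 4]. A real analytic map between Banach spaces, whose derivative at a point is an isomorphism, maps a neighbourhood of that point bijectively onto an open set and has an analytic inverse there.

**Fredholm alternative** [8, Theorem 5.3]. If the sum of an isomorphism and a compact operator is injective, then it is an isomorphism.

**Schauder theory for the Laplacian on the ball** ([8, Theorems 6.14, 6.19, 6.31], with [1, Theorem 7.3] for higher regularity). For every $k\ge2$, the Dirichlet and Robin operators
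$$
\begin{aligned}
w&\mapsto(\Delta w,\ w|_S), & E^k(\overline B)&\to E^{k-2}(\overline B)\times E^k(S),\\
w&\mapsto(\Delta w,\ (w+\partial_rw)|_S), & E^k(\overline B)&\to E^{k-2}(\overline B)\times E^{k-1}(S)
\end{aligned} \tag{3}
$$
are isomorphisms. The references treat $C^{k+\alpha}$. Since the statement holds for every $k$, these operators and their inverses preserve smooth functions. Taking closures gives the statement for $h^{k+\alpha}$.

## 2. The substitution

Let $w\in E^k(\overline B)$ satisfy $|w|+|\nabla w|<\frac12$ on $\overline B$. Define
$$R=1+w,\qquad q=\frac{\nabla R}{R+x\cdot\nabla R},$$
$$Q(w)=\operatorname{div}q+|q|^2-q\cdot(x\cdot\nabla)q,\qquad
G(w)=\frac1n\big(R\,|x-q|-1\big)\Big|_S .$$

**Lemma 1.** *Suppose that $Q(w)=0$, and let $\rho=w|_S$. Then (2) defines a solution $u\in E^k(\overline{\Omega_\rho})$ of (1) with $g=G(w)$.*

*Proof.* The Jacobian matrix of $\Phi(x)=R(x)x$ differs from the identity by less than $\frac12$ in operator norm. Since $\overline B$ is convex, $\Phi$ is a bi-Lipschitz $C^k$ diffeomorphism onto its image. It maps each radius $[0,\zeta]$ onto $[0,(1+\rho(\zeta))\zeta]$, so its image is $\overline{\Omega_\rho}$. Thus (2) defines $u\in C^k(\overline{\Omega_\rho})$. This function is positive in $\Omega_\rho$ and zero on the boundary, so $-\partial_\nu u=|\nabla u|$ there.

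For $f\in C^1(\overline{\Omega_\rho})$, put $v=f\circ\Phi$ and $p=(\nabla f)\circ\Phi$. The chain rule gives $\nabla v=Rp+(x\cdot p)\nabla R$, whence $x\cdot\nabla v=(R+x\cdot\nabla R)\,x\cdot p$. Therefore
$$(\partial_if)\circ\Phi=D_iv,\qquad\text{where }\ D_i=R^{-1}(\partial_i-q_i\,x\cdot\nabla). \tag{4}$$
The definition of $q$ gives $D_iR=q_i$. By (2), the function $H(y)=\frac12|y|^2+nu(y)$ satisfies $H\circ\Phi=\frac12R^2$. Hence
$$(\nabla H)\circ\Phi=Rq,\qquad(\Delta H)\circ\Phi=\sum_iD_i(Rq_i)=Q(w)=0.$$
The second identity says that $-\Delta u=1$. The first says that $n(\nabla u)\circ\Phi=R(q-x)$. So at a boundary point $y=\Phi(x)$, where $x=y/|y|$, we have
$$-\partial_\nu u(y)=|\nabla u(y)|=\tfrac1nR\,|x-q|=\tfrac1n+G(w)(x).$$
This proves (1).

It remains to check the regularity. Each $D_i$ maps $E^j(\overline B)$ to $E^{j-1}(\overline B)$ for $1\le j\le k$. By (4), $(\partial^\beta u)\circ\Phi\in E^0(\overline B)$ for $|\beta|\le k$. Since $\Phi^{-1}$ is Lipschitz, $u\in C^{k+\alpha}(\overline{\Omega_\rho})$.

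In the little Hölder case, the same argument shows that these derivatives of $u$ have modulus of continuity $o(r^\alpha)$. Uniform convergence with a common modulus $o(r^\alpha)$ implies convergence in $C^\alpha$. Hence $u(t\,\cdot)\to u$ in $C^{k+\alpha}(\overline{\Omega_\rho})$ as $t\uparrow1$. Each $u(t\,\cdot)$ is smooth near $\overline{\Omega_\rho}$, because $H$ is harmonic and $t\overline{\Omega_\rho}\subset\Omega_\rho$. Thus $u\in h^{k+\alpha}(\overline{\Omega_\rho})$. ∎

In polar coordinates, $\int_{\Omega_\rho}y\,dy=\frac1{n+1}\int_S(1+\rho)^{n+1}x\,d\sigma$. Consequently
$$\int_{\Omega_\rho}y\,dy=0\iff\Pi\big[(1+\rho)^{n+1}\big]=0. \tag{5}$$

## 3. Two local diffeomorphisms

For $w$ near $0$ in $E^k(\overline B)$, define
$$
\begin{aligned}
\mathcal D(w)&=\big(Q(w),\ w|_S\big)&&\in E^{k-2}(\overline B)\times E^k(S),\\
\mathcal F(w)&=\big(Q(w),\ (I-\Pi)G(w)+\Pi\big[(1+w|_S)^{n+1}\big]\big)&&\in E^{k-2}(\overline B)\times E^{k-1}(S).
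\end{aligned}
$$
Both maps vanish at $0$. The two summands in the last entry lie in $\ker\Pi$ and in $K$, respectively. So if $\Pi g_1=0$ and $\rho=w|_S$, then (5) gives
$$\mathcal F(w)=(0,g_1)\iff Q(w)=0,\quad (I-\Pi)G(w)=g_1,\quad\int_{\Omega_\rho}y\,dy=0. \tag{6}$$

**Lemma 2.** *There is an open neighbourhood $W$ of $0$ in $E^k(\overline B)$ on which both $\mathcal D$ and $\mathcal F$ are analytic diffeomorphisms onto open sets.*

*Proof.* The spaces $E^j$ are Banach algebras, and differentiation $E^j\to E^{j-1}$ and restriction to $S$ are bounded linear maps. Apart from these operations, $\mathcal D$ and $\mathcal F$ involve only
$$(1+w+x\cdot\nabla w)^{-1}\ \text{ on }\overline B,\qquad |x-q|=(1-2x\cdot q+|q|^2)^{1/2}\ \text{ on }S.$$
For small $w$, these are given by the geometric and binomial series, which converge in $E^{k-1}$. Hence $\mathcal D$ and $\mathcal F$ are analytic near $0$. To first order $q=\nabla w$, and so
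$$Q'(0)v=\Delta v,\qquad G'(0)v=\tfrac1n(v-\partial_rv)|_S. \tag{7}$$

By the inverse function theorem, it suffices to show that $\mathcal D'(0)$ and $\mathcal F'(0)$ are isomorphisms. The first is the Dirichlet operator in (3). The second is
$$\mathcal F'(0)v=\Big(\Delta v,\ \tfrac1n(I-\Pi)(v-\partial_rv)|_S+(n+1)\Pi(v|_S)\Big).$$
It differs from the Robin isomorphism $v\mapsto\big(\Delta v,-\frac1n(v+\partial_rv)|_S\big)$ by the map $v\mapsto(0,\frac2nv|_S)$ and a bounded operator of finite rank. This difference is compact, since $E^k(S)$ embeds compactly in $E^{k-1}(S)$. So we need only prove injectivity.

Suppose that $\mathcal F'(0)v=0$. Then $v$ is harmonic, $\Pi(v|_S)=0$, and $v-x\cdot\nabla v$ agrees on $S$ with a linear function $\ell$. Since $v-x\cdot\nabla v$ is harmonic, it equals $\ell$ in $B$. Write the Taylor series of $v$ at $0$ as $\sum_jv_j$, with $v_j$ homogeneous of degree $j$. Then
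$$\sum_j(1-j)v_j=\ell,$$
so $v_j=0$ for $j\ne1$. As $v$ is analytic in $B$, it is linear. Hence $v|_S=\Pi(v|_S)=0$, and $v=0$. ∎

## 4. Proof of the theorem

Shrink $W$ so that $|w|+|\nabla w|<\frac12$ for all $w\in W$. Choose $\delta$ so that $(0,\rho)\in\mathcal D(W)$ whenever $\rho\in E^k(S)$ and $\|\rho\|_{k+\alpha}<\delta$. Then choose $\varepsilon$ so small that, for $g_1\in V$, the functions
$$w=\mathcal F^{-1}(0,g_1)\in W,\qquad\rho=w|_S,\qquad g_2=\Pi G(w) \tag{8}$$
are defined and $\|\rho\|_{k+\alpha}<\delta$.

**Existence and analyticity.** By (6), we have $Q(w)=0$ and $G(w)=g_1+g_2$, and $\Omega_\rho$ has barycentre $0$. Lemma 1 provides the solution $u\in E^k(\overline{\Omega_\rho})$. The maps in (8) are analytic, which gives (b).

**Uniqueness.** Suppose that $(\tilde\rho,\tilde g_2)\in U$ also has the properties in (a). Put $\tilde w=\mathcal D^{-1}(0,\tilde\rho)\in W$. By Lemma 1, the torsion function of $\Omega_{\tilde\rho}$ solves (1) with $g=G(\tilde w)$. The torsion function is unique, so $G(\tilde w)=g_1+\tilde g_2$. Now (6) gives $\mathcal F(\tilde w)=(0,g_1)$. Since $\mathcal F$ is injective on $W$, we get $\tilde w=w$, and therefore $(\tilde\rho,\tilde g_2)=(\rho,g_2)$. This completes (a).

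**Estimates.** We have
$$(0,\rho)=\mathcal D\circ\mathcal F^{-1}(0,g_1).$$
The map $\mathcal D\circ\mathcal F^{-1}$ is a diffeomorphism fixing $0$, so it is bi-Lipschitz near $0$. After decreasing $\varepsilon$, this gives both bounds on $\rho$ in (c).

By (7) and (8), the derivative of $g_1\mapsto g_2$ at $0$ in a direction $\gamma$ is $\frac1n\Pi\big[(v-\partial_rv)|_S\big]$, where $v=\mathcal F'(0)^{-1}(0,\gamma)$ is harmonic. This derivative vanishes, because Green's identity gives
$$\int_S(v-\partial_rv)\,x_j\,d\sigma=\int_S(v\,\partial_rx_j-x_j\,\partial_rv)\,d\sigma=0\qquad(j=1,\dots,n).$$
Also $g_2=0$ when $g_1=0$. After decreasing $\varepsilon$ once more, Taylor's formula gives $\|g_2\|_{k-1+\alpha}\le C\|g_1\|_{k-1+\alpha}^2$. ∎

**Remark.** The map sending a domain $\Omega_\rho$ to the Neumann data of its torsion function is $\rho\mapsto\frac1n+G(\mathcal D^{-1}(0,\rho))$. Near $0$ it is analytic from $E^k(S)$ to $E^{k-1}(S)$. Thus the loss of derivatives in [9] affects individual terms of the shape derivative formula, such as the mean curvature term, but not their sum.
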